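\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage{amsmath,amssymb,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\setlist[enumerate]{leftmargin=2em,itemsep=3pt,label=\textup{(\alph*)}}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\re}{\operatorname{Re}}
\title[Toeplitz operators, ideals and Gaussian parameters]{Positive Toeplitz Operators Between Mixed-Norm Fock Spaces: Operator Ideals and Unequal Gaussian Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Dileep, Fang and Tien characterized the bounded and the compact positive Toeplitz operators between mixed-norm Fock spaces on the plane, when source, kernel and target share one Gaussian parameter. We prove that such an operator and the diagonal operator of its cell masses are each a rapidly convergent series of two-sided multiples of the other. This holds in every dimension, for non-Gaussian weights and for general solid quasi-norms. The two operators therefore belong to the same quasi-Banach operator ideals. In particular, we determine the nuclear positive Toeplitz operators for all Banach exponents.

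\smallskip\noindent
We then allow three Gaussian parameters $\alpha_1,\beta,\alpha_2$. Local masses characterize boundedness if and only if $\beta^2=\alpha_1\alpha_2$. For every other triple we find the optimal monotone sufficient condition, and we show that the boundedness problem for positive symbols contains that for arbitrary matrices.
\end{abstract}

\maketitle

\section{Introduction and main results}

A Toeplitz operator with a positive symbol $\mu$ on a Fock space is expected to behave like the diagonal operator formed from the masses of $\mu$ on the cells of a lattice. This has been confirmed one property at a time. Boundedness and compactness are treated in \cite{HL11,HL14,IZ,SV}. On Hilbert space, Schatten classes, symmetrically normed ideals and eigenvalue decay are treated in \cite{EE,IZ,Or}. Hu and Wang \cite{HW} described the $r$-summing operators on a single space $F^p$. Ma, Lu and Zu \cite{MLZ} described the nuclear operators $F^p\to F^q$ for $q\le p$; for $p<q$ they found a necessary condition and a different sufficient one. Reductions to diagonal operators were recently obtained for summing Carleson embeddings and Hankel operators \cite{FHWZ}, and for approximation numbers of Hankel operators \cite{LWX}.

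\smallskip\noindent
The radial--angular mixed-norm scale was developed by Fang and Tien \cite{FT}. Dileep, Fang and Tien \cite{DFT} settled boundedness, compactness and the essential norm of positive Toeplitz operators on it, for all exponents. They work in one variable and assume that the three Gaussian parameters agree. Unequal parameters were treated for the Fock projection in \cite{FTP}.

\smallskip\noindent
This paper strengthens the operator theorems of \cite{DFT} in two directions. We replace their norm estimates by a factorization, which covers all quasi-Banach operator ideals at once. We also determine exactly for which Gaussian parameters a local-mass criterion exists.

\subsection{The spaces and the Toeplitz problem}

A \emph{Fock weight} is a continuous function $\phi:\C^n\to\mathbb R$ together with a continuous kernel $K(z,w)=\overline{K(w,z)}$, entire in $z$, such that the functions $\kappa_w:=K(\cdot,w)e^{-\phi(w)}$ satisfy
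\begin{equation}\label{eq:K}
 |\kappa_w(z)|e^{-\phi(z)}\le Ce^{-c|z-w|}\quad(z,w\in\C^n),\qquad
 |\kappa_w(z)|e^{-\phi(z)}\ge c\quad(|z-w|\le\delta_0)
\end{equation}
for some $C,c,\delta_0>0$. The Gaussian weight $\phi=\frac\alpha2|z|^2$, with $K=e^{\alpha z\cdot\bar w}$, satisfies \eqref{eq:K} for every $\delta_0$; we then write a subscript $\alpha$ in place of $\phi$. By \cite{SV}, \eqref{eq:K} also holds for the Bergman kernel of any $C^2$ weight whose complex Hessian lies between two positive multiples of the identity.

Throughout, $\mu$ is a positive locally finite Borel measure, and
\begin{gather*}
 T_\mu f(z):=\int f(w)K(z,w)e^{-2\phi(w)}\,d\mu(w),\\
 \widehat\mu_R(z):=\mu(B(z,R)),\qquad
 \widetilde\mu(z):=\int|\kappa_z|^2e^{-2\phi}\,d\mu .
\end{gather*}
Boundedness of $T_\mu$ includes absolute convergence of the integral for every $z$ and every $f$ in the source space. Fix $0<\delta\le\min\{1,\delta_0/(2\sqrt n)\}$, with $\delta=1$ for Gaussian weights, and put
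\[
 \Lambda:=\delta\mathbb Z^{2n},\qquad Q_\lambda:=\lambda+[-\tfrac\delta2,\tfrac\delta2)^{2n},\qquad m_\lambda:=\mu(Q_\lambda).
\]
For sequences on $\Lambda$, write $M_yx:=(y_\lambda x_\lambda)_\lambda$ and $(\tau_ux)_\lambda:=x_{\lambda-u}$. A nonzero space $X\subset\C^\Lambda$ is \emph{admissible} if it has the following three properties:
\begin{itemize}
\item it is complete under an $s$-norm for some $0<s\le1$;
\item it is solid: $x\in X$ and $|y|\le|x|$ imply $y\in X$ and $\|y\|\le\|x\|$;
\item $\|\tau_u\|_{X\to X}\le C(1+|u|)^L$ for some $C,L$ and all $u\in\Lambda$.
\end{itemize}
In the manner of coorbit theory \cite{FG}, let $F_\phi(X)$ consist of the entire $f$ with
\[
 f^\sharp:=\Big(\sup_{Q_\lambda}|f|e^{-\phi}\Big)_{\lambda\in\Lambda}\in X,\qquad \|f\|:=\|f^\sharp\|_X .
\]

Let $0<p,q\le\infty$, and let $M_p(g,r)$ be the normalized $L^p$ mean of $g$ on the sphere $|z|=r$. The mixed-norm space $\F^{p,q}_\phi$ consists of the entire $f$ for which
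\[
 \|f\|_{\F_\phi^{p,q}}:=\|M_p(fe^{-\phi},\cdot)\|_{L^q((0,\infty),\,r^{2n-1}dr)}<\infty .
\]
We write $\F^p_\phi:=\F_\phi^{p,p}$. With $\mathbb A_k:=\{k\le|z|<k+1\}$ and $\Lambda_k:=\Lambda\cap\mathbb A_k$, put
\[
 \|h\|_{L^{p,q}_\sh}:=\big\|(\|h\|_{L^p(\mathbb A_k)})_k\big\|_{\ell^q},\qquad
 \|x\|_{\ell^{p,q}}:=\big\|(\|x|_{\Lambda_k}\|_{\ell^p})_k\big\|_{\ell^q}.
\]
For source and target exponents $(p_1,q_1)$ and $(p_2,q_2)$, set
\[
 \nu_j:=(2n-1)\Big(\frac1{q_j}-\frac1{p_j}\Big),\qquad
 \frac1{p_{12}}:=\Big(\frac1{p_2}-\frac1{p_1}\Big)_+,\qquad
 \frac1{q_{12}}:=\Big(\frac1{q_2}-\frac1{q_1}\Big)_+ .
\]
Each $\F^{p,q}_\phi$ is a space $F_\phi(X)$; see Lemma~\ref{lem:mixed}.

\subsection{The Toeplitz operators for matching weights}

For bounded operators $U,U'$, we write $U\preceq U'$ if for every $r>0$ there are bounded operators $A_k,B_k$ such that
\begin{equation}\label{eq:series}
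 U=\sum_kA_kU'B_k,\qquad \sum_k(\|A_k\|\,\|B_k\|)^r\le C_r .
\end{equation}
The series converges in operator quasi-norm, and $C_r$ is independent of $\mu$.

\begin{theorem}[Reduction to a diagonal operator]\label{thm:main}
Let $\phi$ be a Fock weight and let $X,Y$ be admissible. Then $T_\mu:F_\phi(X)\to F_\phi(Y)$ is bounded if and only if $M_m:X\to Y$ is bounded. In that case
\[
 T_\mu\preceq M_m\qquad\text{and}\qquad M_m\preceq T_\mu .
\]
\end{theorem}

A \emph{quasi-Banach operator ideal} $\mathcal I$ has complete components, whose quasi-norms dominate the operator quasi-norm and satisfy $\|AUB\|_{\mathcal I}\le\|A\|\|U\|_{\mathcal I}\|B\|$. It need only be defined on the four spaces in Theorem~\ref{thm:main}. An \emph{additive scale} assigns to each operator a nonincreasing nonnegative sequence $(\fa_k)_{k\ge1}$ such that
\[
 \fa_1(U)\le\|U\|,\quad \fa_k(AUB)\le\|A\|\fa_k(U)\|B\|,\quad
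 \fa_{j+k-1}(U+U')^s\le\fa_j(U)^s+\fa_k(U')^s
\]
for $s$-normed targets. Approximation, Gelfand, Kolmogorov and entropy numbers are examples.

\begin{theorem}[Ideals and $s$-numbers]\label{thm:ideals}
Suppose that the operators in Theorem~\ref{thm:main} are bounded.
\begin{enumerate}
\item For every quasi-Banach operator ideal $\mathcal I$, we have $T_\mu\in\mathcal I$ if and only if $M_m\in\mathcal I$, and $\|T_\mu\|_{\mathcal I}\asymp\|M_m\|_{\mathcal I}$. Also $\|T_\mu\|_\ess\asymp\|M_m\|_\ess$.
\item For every additive scale and every $\gamma>0$,
\[
 \max_{j\le k}j^\gamma\fa_j(T_\mu)\asymp\max_{j\le k}j^\gamma\fa_j(M_m),\qquad k\ge1 .
\]
If one of the two sequences satisfies $\fa_k\le D\fa_{2k}$ for all $k$, then $\fa_k(T_\mu)\asymp\fa_k(M_m)$, with constants depending also on $D$.
\end{enumerate}
\end{theorem}

On the mixed-norm scale the criteria become explicit. For $n=1$ and a Gaussian weight, part (a) below is \cite[Theorems 1.1 and 1.2]{DFT}.

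\begin{theorem}[Mixed-norm criteria]\label{thm:mixed}
Consider $T_\mu:\F_\phi^{p_1,q_1}\to\F_\phi^{p_2,q_2}$, where $0<p_j,q_j\le\infty$. Let $R>0$, and let $h$ be either $(1+|z|)^{\nu_2-\nu_1}\widehat\mu_R$ or $(1+|z|)^{\nu_2-\nu_1}\widetilde\mu$.
\begin{enumerate}
\item $T_\mu$ is bounded if and only if $h\in L_\sh^{p_{12},q_{12}}$. In that case
\[
 \|T_\mu\|\asymp\|h\|_{L_\sh^{p_{12},q_{12}}},\qquad
 \|T_\mu\|_\ess\asymp\lim_{k\to\infty}\|\mathbf 1_{\{|z|\ge k\}}h\|_{L_\sh^{p_{12},q_{12}}}.
\]
\item Let $1\le p_j,q_j\le\infty$, and put
\[
 \frac1{\bar p}:=1-\Big(\frac1{p_1}-\frac1{p_2}\Big)_+,\qquad
 \frac1{\bar q}:=1-\Big(\frac1{q_1}-\frac1{q_2}\Big)_+ .
\]
Then $T_\mu$ is nuclear if and only if $h\in L_\sh^{\bar p,\bar q}$ and $\|h\|_{L^{\bar p}(\mathbb A_k)}\to0$. Its nuclear norm is comparable to $\|h\|_{L_\sh^{\bar p,\bar q}}$.
\end{enumerate}
\end{theorem}

\subsection{Unequal Gaussian parameters}

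For $\alpha_1,\beta,\alpha_2>0$, consider
\begin{equation}\label{eq:three}
 T^\beta_\mu f(z):=\int f(w)e^{\beta z\cdot\bar w-\beta|w|^2}d\mu(w),\qquad
 T_\mu^\beta:\F^{p_1,q_1}_{\alpha_1}\longrightarrow\F^{p_2,q_2}_{\alpha_2},
\end{equation}
and put
\[
 d\mu_*(w):=\exp\Big[\Big(\frac{\alpha_1}2+\frac{\beta^2}{2\alpha_2}-\beta\Big)|w|^2\Big]d\mu(w).
\]

\begin{theorem}[Three Gaussian parameters]\label{thm:three}
Let $0<p_j,q_j\le\infty$ and $R>0$.
\begin{enumerate}
\item For all $\alpha_1,\beta,\alpha_2$, the condition
\begin{equation}\label{eq:local}
 (1+|z|)^{\nu_2-\nu_1}\mu_*(B(z,R))\in L_\sh^{p_{12},q_{12}}
\end{equation}
holds if and only if $T^\beta_{\mu'}$ is bounded for every measure $0\le\mu'\le\mu$.
\item If $\beta^2=\alpha_1\alpha_2$, then $T_\mu^\beta$ is bounded if and only if \eqref{eq:local} holds. Moreover, the conclusions of Theorems~\ref{thm:main}--\ref{thm:mixed} hold for \eqref{eq:three}, with the masses and the Berezin profile of $\mu_*$ for the weight $\frac{\alpha_1}2|z|^2$.
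\end{enumerate}
\end{theorem}

Thus \eqref{eq:local} is the weakest sufficient condition that is inherited by smaller measures. One would like a local criterion for a single measure for all triples. The next theorem shows that none exists outside the case in (b).

\begin{theorem}[The unbalanced case]\label{thm:universal}
Let $\beta^2\ne\alpha_1\alpha_2$ and $0<\varepsilon<1$. There is a measure $d\mu_0=e^{\gamma|w|^2}dV$, $\gamma\in\mathbb R$, with the following property. Let $\Xi=(\Xi_N)_{N\ge1}$, where $\Xi_N$ is any complex $N\times N$ matrix with entries of modulus at most $2^N$. Then there is a measure $\mu_\Xi$ with
\[
 (1-\varepsilon)\mu_0\le\mu_\Xi\le(1+\varepsilon)\mu_0
\]
such that, for all $0<p_j,q_j\le\infty$ simultaneously, $T^\beta_{\mu_0}$ is compact and
\[
 T^\beta_{\mu_\Xi}\text{ is bounded}\quad\Longleftrightarrow\quad
 \big(N^{4(\nu_2-\nu_1)}\|\Xi_N\|_{\ell^{p_1}\to\ell^{p_2}}\big)_{N\ge1}\in\ell^{q_{12}} .
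\]
\end{theorem}

Three choices of $\Xi$ show what this means.
\begin{itemize}
\item If $\Xi_N=2^NI$, then $T^\beta_{\mu_\Xi}$ is unbounded for all exponents. So no condition that is unchanged on passing to a comparable measure can characterize boundedness or compactness. This excludes every size condition on local masses or Berezin profiles.
\item If all entries of $\Xi_N$ equal $N^{-1/2}$, then $T^\beta_{\mu_\Xi}$ is bounded $\F^1_{\alpha_1}\to\F^2_{\alpha_2}$ and $\F^2_{\alpha_1}\to\F^\infty_{\alpha_2}$, but not $\F^2_{\alpha_1}\to\F^2_{\alpha_2}$. So testing on normalized kernels also fails.
\item If the $\Xi_N$ are the corners of an infinite matrix with entries of modulus at most $1$, then $T^\beta_{\mu_\Xi}:\F^2_{\alpha_1}\to\F^2_{\alpha_2}$ is bounded exactly when that matrix is bounded on $\ell^2$.
\end{itemize}

\subsection{Proof strategy and organization}

The relation $T_\mu\preceq M_m$ comes from Taylor expansion on each cell. Local Taylor approximation is used in a similar way for Hankel operators in \cite{LWX}. For the converse we compress the testing matrix of $T_\mu$ to sparse sublattices, following Luecking's method for Schatten classes \cite{Lu}. His argument absorbs the off-diagonal part in a norm inequality, after truncating the symbol and using the order on Hilbert space operators. We instead write that part as a small series of two-sided multiples of $M_m$ and iterate the resulting identity. This requires no order, convexity or density of finite sequences.

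For Theorem~\ref{thm:universal} we realize each matrix entry by an oscillating Gaussian symbol, small enough to be dominated by $\mu_0$. Sums of distant translated blocks also occur in Looi's counterexample to the Berger--Coburn conjecture \cite{Lo}.

Sections~\ref{sec:tools}--\ref{sec:masses} contain the analytic, discrete and measure estimates. Section~\ref{sec:proofs} proves Theorems~\ref{thm:main}--\ref{thm:mixed}, and Section~\ref{sec:unequal} proves Theorems~\ref{thm:three} and~\ref{thm:universal}.

\medskip\noindent
\textit{Notation.} Implicit constants may depend on the weights, the spaces and other fixed parameters, but not on $\mu$. We choose $s$ and $L$ to serve for both $X$ and $Y$. The positive constant $c$ may change from line to line, and $dV$ is Lebesgue measure.

\section{Analytic tools}\label{sec:tools}

\subsection{Localized synthesis}

\begin{lemma}\label{lem:basic}
Let $X$ be admissible, with unit vectors $e_\lambda$, and let $c>0$.
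\begin{enumerate}
\item $(1+|\lambda|)^{-L}\lesssim\|e_\lambda\|_X\lesssim(1+|\lambda|)^L$ and $|x_\lambda|\lesssim(1+|\lambda|)^L\|x\|_X$.
\item $\big\|\sum_{u\in\Lambda}e^{-c|u|}\tau_u|x|\big\|_X\lesssim\|x\|_X$.
\item $F_\phi(X)$ is a complete $s$-normed space, and $|f(z)|e^{-\phi(z)}\lesssim(1+|z|)^L\|f\|$.
\item If $\psi_\lambda$ are entire and $|\psi_\lambda(z)|e^{-\phi(z)}\le C_0e^{-c|z-\lambda|}$, then $x\mapsto\sum x_\lambda\psi_\lambda$ maps $X$ to $F_\phi(X)$ with quasi-norm $\lesssim C_0$. The series converges absolutely and locally uniformly.
\end{enumerate}
\end{lemma}

\begin{proof}
Solidity and translation invariance give $e_0\in X$. Then (a) follows from $e_\lambda=\tau_\lambda e_0$, $e_0=\tau_{-\lambda}e_\lambda$ and $|x_\lambda|\|e_\lambda\|\le\|x\|$. Part (b) holds because $\sum_u(e^{-c|u|}\|\tau_u\|)^s<\infty$.

The pointwise bound in (c) follows from (a). If $\sum\|f_k\|^s<\infty$, then $\sum f_k$ converges locally uniformly, and $(\sum_{k>j}f_k)^\sharp\le\sum_{k>j}f_k^\sharp\to0$ in $X$. This proves completeness. In (d), convergence follows from (a), and the sum $f$ satisfies $f^\sharp\lesssim C_0\sum_ue^{-c|u|}\tau_u|x|$.
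\end{proof}

In particular, the synthesis and restriction maps
\[
 \mathcal Sx:=\sum_\lambda x_\lambda\kappa_\lambda,\qquad \mathcal Rf:=\big(f(\lambda)e^{-\phi(\lambda)}\big)_\lambda
\]
are bounded from $X$ to $F_\phi(X)$ and from $F_\phi(Y)$ to $Y$, respectively.

\subsection{The mixed-norm scale}

Put $\nu:=(2n-1)(\frac1q-\frac1p)$, and define $X^{p,q}$ by the quasi-norm $\|((1+|\lambda|)^\nu x_\lambda)_\lambda\|_{\ell^{p,q}}$. Translation by $u$ changes a shell index by at most $|u|+1$, so $X^{p,q}$ is admissible. The next lemma is a form of the annular discretization in \cite{FT}.

\begin{lemma}\label{lem:mixed}
$\F_\phi^{p,q}=F_\phi(X^{p,q})$, with equivalent quasi-norms.
\end{lemma}

\begin{proof}
Put $g:=|f|e^{-\phi}$, $d:=2n-1$ and $b_k:=\|f^\sharp|_{\Lambda_k}\|_{\ell^p}$. Let $J$ be a large fixed integer. A ball of fixed radius meets the sphere $|z|=r$ in a set of bounded surface area, and of normalized measure $O((1+r)^{-d})$. Hence
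\[
 M_p(g,r)\lesssim(1+k)^{-d/p}\max_{|j-k|\le J}b_j,\qquad k\le r<k+1,
\]
which gives $\|f\|_{\F_\phi^{p,q}}\lesssim\|f^\sharp\|_{X^{p,q}}$.

Conversely, let $t:=\min\{1,p,q\}$. By \eqref{eq:K}, $|f/\kappa_z|^t$ is subharmonic on $B(z,\delta_0)$ and comparable there to $g^t$. Thus $(f^\sharp_\lambda)^t\lesssim\int_{B(\lambda,J)}g^t\,dV$. Write this integral in polar coordinates and apply Minkowski's inequality in $\ell^{p/t}(\Lambda_k)$. H\"older's inequality on each spherical piece and the bounded overlap of the balls give
\[
 b_k^t\lesssim\int_{r>0,\ |r-k|\le J+1}\big(r^{d/p}M_p(g,r)\big)^t\,dr .
\]
For $k\ge J+2$, H\"older's inequality in $r$ now yields
\[
 (1+k)^\nu b_k\lesssim\|M_p(g,\cdot)\|_{L^q([k-J-1,\,k+J+1],\,r^ddr)} .
\]
For the remaining $k$ we have $b_k\lesssim\|f\|_{\F_\phi^{p,q}}$, because $M_p(f,r)$ is nondecreasing and $\phi$ is locally bounded. Take $\ell^q$ quasi-norms.
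\end{proof}

\section{Discrete and localized matrix tools}

\subsection{Absorption of off-diagonal terms}

The following lemma does not assume that $M_m$ is bounded from $X$ to $Y$.

\begin{lemma}\label{lem:absorb}
Let $X,Y$ be admissible, $c,C_0>0$ and $0<r\le s$. There is an integer $N$ with the following property. Let $0\le m_\lambda=O((1+|\lambda|)^{2L})$, and let $\Phi:X\to Y$ be bounded. Suppose that, coordinatewise for each $x\in X$,
\[
 \Phi x=M_dx+\sum_{\substack{u,v\in\Lambda\\|u|+|v|\ge N\delta}}\tau_uM_{\theta^{u,v}}M_m\tau_{-v}x,
\]
where $m\le C_0d$ and $\|\theta^{u,v}\|_\infty\le C_0e^{-c(|u|+|v|)}$. Then $M_m:X\to Y$ is bounded, and $M_m=\sum_kA_k\Phi B_k$ with $\sum_k(\|A_k\|\|B_k\|)^r\le2C_0^r$.
\end{lemma}

\begin{proof}
Let $Z$ be the admissible space with norm $\sup_\lambda(1+|\lambda|)^{-3L}|x_\lambda|$. By Lemma~\ref{lem:basic}(a), $Y$ embeds continuously in $Z$, and $M_m:X\to Z$ is bounded. Put $y:=m/d$, with $y_\lambda=0$ if $d_\lambda=0$, and define
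\[
 A_{u,v}:=-M_y\tau_uM_{\theta^{u,v}},\qquad \Psi(U):=\sum_{|u|+|v|\ge N\delta}A_{u,v}U\tau_{-v}.
\]
For $W=Y$ and for $W=Z$,
\[
 \|A_{u,v}\|_{W\to W}\|\tau_{-v}\|_{X\to X}\lesssim C_0^2(1+|u|)^{3L}(1+|v|)^Le^{-c(|u|+|v|)} .
\]
Choose $N$ so that in both cases the $r$th powers of the left sides, over $|u|+|v|\ge N\delta$, have sum at most $\frac12$. Then $\Psi$ is a strict contraction on $\mathcal L(X,Y)$ and on $\mathcal L(X,Z)$.

The hypothesis gives $M_m=M_y\Phi+\Psi(M_m)$ in $\mathcal L(X,Z)$. Iterating,
\[
 M_m=\sum_{j\ge0}\Psi^j(M_y\Phi)\qquad\text{in }\mathcal L(X,Z).
\]
The right side also converges in $\mathcal L(X,Y)$, so $M_m$ is bounded into $Y$. Expanding the powers of $\Psi$ gives a series $\sum A_k\Phi B_k$ with $\sum(\|A_k\|\|B_k\|)^r\le C_0^r\sum_j2^{-j}$.
\end{proof}

\subsection{Annular diagonal multipliers}

Part (a) below is elementary; compare \cite[Proposition 3.2]{DFT}. For one-index spaces, part (c) is due to Tong \cite{To}.

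\begin{proposition}\label{prop:diag}
Consider operators from $\ell^{p_1,q_1}$ to $\ell^{p_2,q_2}$.
\begin{enumerate}
\item A direct sum of maps $U_k:\ell^{p_1}(\Lambda_k)\to\ell^{p_2}(\Lambda_k)$ has quasi-norm $\|(\|U_k\|)_k\|_{\ell^{q_{12}}}$. In particular, $\|M_y\|=\|y\|_{\ell^{p_{12},q_{12}}}$.
\item If $M_y$ is bounded, then $\|M_y\|_\ess\asymp\lim_k\|\mathbf 1_{\{|\lambda|\ge k\}}y\|_{\ell^{p_{12},q_{12}}}$.
\item If all exponents are at least $1$, then $M_y$ is nuclear if and only if $y\in\ell^{\bar p,\bar q}$ and $\|y|_{\Lambda_k}\|_{\ell^{\bar p}}\to0$. Its nuclear norm is then $\|M_y\|_{\mathcal N}=\|y\|_{\ell^{\bar p,\bar q}}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) By H\"older's inequality and its equality case, the multiplier quasi-norm from $\ell^{q_1}$ to $\ell^{q_2}$ is that of $\ell^{q_{12}}$. Apply this to the shell index, choosing a norming vector for each $U_k$. For $M_y$, apply the same fact within each shell.

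\smallskip\noindent
(b) Truncations of $M_y$ have finite rank, which gives the upper bound. If $q_{12}<\infty$, the limit is zero. Otherwise it equals $\limsup W_k$, where $W_k:=\|y|_{\Lambda_k}\|_{\ell^{p_{12}}}$. Choose unit vectors $x^k$ supported in $\Lambda_k$ with $\|M_yx^k\|=W_k$. Given a compact $U$, pass to a subsequence along which $W_k$ tends to its upper limit and $Ux^k$ converges. For distinct large $j,k$ in it,
\[
 W_k^s\le\|M_y(x^k-x^j)\|^s\le2\|M_y-U\|^s+o(1).
\]

\smallskip\noindent
(c) Let $P$ project onto finitely many shells. Since $P$ is contractive, $\|PM_yP\|_{\mathcal N}$ can be computed between the finite-dimensional ranges. By trace duality it equals $\sup|\operatorname{tr}(UM_y)|$, taken over contractions $U:P\ell^{p_2,q_2}\to P\ell^{p_1,q_1}$. Only the diagonal of $U$ enters. This diagonal is the average of $M_\epsilon UM_\epsilon$ over all signs $\epsilon$, so it is again a contraction. Part (a) and the duality of mixed norms therefore give
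\[
 \|PM_yP\|_{\mathcal N}=\|Py\|_{\ell^{\bar p,\bar q}} .
\]
Letting $P$ increase proves sufficiency, the norm formula, and the necessity of $y\in\ell^{\bar p,\bar q}$.

It remains to prove that the shell norms vanish when $M_y$ is nuclear and $\bar q=\infty$. We use the uniform approximation property \cite{PR}: for each $j$ there is $j'$ such that every subspace of dimension at most $j$ of an $\ell^p$ space, $1\le p\le\infty$, is fixed pointwise by an operator of rank at most $j'$ and norm at most $2$.

Write $M_y=U+E$, with $U$ of finite rank $j$ and $\|E\|_{\mathcal N}\le\varepsilon$. Let $M_k,U_k,E_k$ be the compressions of these operators to $\Lambda_k$. Choose $V_k$ as above with $V_kU_k=U_k$. Then $M_k=V_kM_k+(I-V_k)E_k$, so
\[
 \|y|_{\Lambda_k}\|_{\ell^{\bar p}}=\|M_k\|_{\mathcal N}\le2j'\|M_k\|+3\varepsilon .
\]
Since $M_y$ is compact, (b) gives $\|M_k\|\to0$. As $\varepsilon$ is arbitrary, the shell norms tend to zero.
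\end{proof}

\section{Local masses and Berezin profiles}\label{sec:masses}

For $n=1$ and Gaussian weights, the following comparison is in \cite[Section 4]{DFT}.

\begin{lemma}\label{lem:masses}
Let $\sigma\in\mathbb R$ and $y_\lambda:=(1+|\lambda|)^\sigma m_\lambda$. Let $h$ be $(1+|z|)^\sigma\widehat\mu_R$ or $(1+|z|)^\sigma\widetilde\mu$. For $0<p,q\le\infty$, we have $\|h\|_{L^{p,q}_\sh}\asymp\|y\|_{\ell^{p,q}}$. If these are finite, then
\[
 \lim_k\|\mathbf 1_{\{|z|\ge k\}}h\|_{L^{p,q}_\sh}\asymp\lim_k\|\mathbf 1_{\{|\lambda|\ge k\}}y\|_{\ell^{p,q}} .
\]
\end{lemma}

\begin{proof}
Put $y'_\lambda:=\|h\|_{L^p(Q_\lambda)}$. A cell centered in $\Lambda_k$ meets $\mathbb A_j$ only when $|j-k|$ is bounded. Hence $\|h\|_{L_\sh^{p,q}}\asymp\|y'\|_{\ell^{p,q}}$, and likewise for the limits of the tails.

Divide $Q_\lambda$ into a fixed number of equal cubes of diameter less than $\min\{R,\delta_0\}$. One of them has mass $\gtrsim m_\lambda$, and on that cube $h\gtrsim y_\lambda$. Together with the upper bound in \eqref{eq:K}, this gives
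\[
 y\lesssim y'\lesssim\sum_ue^{-c|u|}\tau_uy .
\]
Lemma~\ref{lem:basic}(b) proves the first claim. For the second, use
\[
 \|\mathbf 1_{\{|\lambda|\ge k\}}y'\|^s\lesssim\sum_ue^{-cs|u|}\|\tau_u\|^s\|\mathbf 1_{\{|\lambda|\ge k-|u|\}}y\|^s
\]
and dominated convergence.
\end{proof}

\section{Proofs of the main operator results and particular cases}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}\label{subsec:main}

For later use, Steps 1 and 2 allow two Fock weights $\phi_1,\phi_2$, with normalized kernels $\kappa^1,\kappa^2$ and a common lattice. For a Borel function $g$ with $|g|\le1$, put
\begin{equation}\label{eq:twoweight}
 T_{g\mu}f(z):=\int f(w)e^{-\phi_1(w)}\kappa^2_w(z)\,g(w)\,d\mu(w),\qquad f\in F_{\phi_1}(X).
\end{equation}
For $\phi_1=\phi_2$ and $g=1$ this is $T_\mu$. If $m$ has polynomial growth, the integral converges absolutely and locally uniformly, by \eqref{eq:K} and Lemma~\ref{lem:basic}(c). Quotients by $m_\lambda$ are taken to be zero when $m_\lambda=0$.

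\medskip\noindent
\textit{Step 1: If $M_m$ is bounded, then $T_{g\mu}$ is bounded and $T_{g\mu}\preceq M_m$.}
Testing $M_m$ on $e_\lambda$ shows that $m$ has polynomial growth. On the closed polydisc of center $\lambda$ and radius $2\delta$ we have $|\kappa^1_\lambda|\asymp e^{\phi_1}$. There we expand
\[
 \frac{f(w)}{\kappa^1_\lambda(w)}=\sum_{j\in\mathbb N_0^n}(B_jf)_\lambda\Big(\frac{w-\lambda}\delta\Big)^j .
\]
By Cauchy's estimates, $|(B_jf)_\lambda|\lesssim2^{-|j|}\max_{|u|\le C}f^\sharp_{\lambda+u}$. Thus $B_j:F_{\phi_1}(X)\to X$ has quasi-norm $\lesssim2^{-|j|}$. Define
\[
 \psi_{j,\lambda}(z):=\frac1{m_\lambda}\int_{Q_\lambda}\Big(\frac{w-\lambda}\delta\Big)^j\kappa^1_\lambda(w)e^{-\phi_1(w)}\kappa^2_w(z)\,g(w)\,d\mu(w).
\]
The monomials have modulus at most $1$ on $Q_\lambda$, so $|\psi_{j,\lambda}(z)|e^{-\phi_2(z)}\lesssim e^{-c|z-\lambda|}$ uniformly in $j$. By Lemma~\ref{lem:basic}(d), the maps $A_jx:=\sum x_\lambda\psi_{j,\lambda}$ are uniformly bounded from $Y$ to $F_{\phi_2}(Y)$.

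Insert the expansion in \eqref{eq:twoweight}, cell by cell. All sums converge absolutely, and we obtain
\[
 T_{g\mu}=\sum_jA_jM_mB_j,\qquad \|A_j\|\|B_j\|\lesssim2^{-|j|} .
\]

\medskip\noindent
\textit{Step 2: The testing matrix.}
Suppose that $m$ has polynomial growth. Form $\mathcal S$ with $\phi_1$ and $\mathcal R$ with $\phi_2$, and put
\[
 \theta^{u,v}_\omega:=\frac1{m_\omega}\int_{Q_\omega}\kappa^1_{\omega+v}\,\overline{\kappa^2_{\omega+u}}\,e^{-\phi_1-\phi_2}\,g\,d\mu,\qquad u,v,\omega\in\Lambda .
\]
By \eqref{eq:K}, $\|\theta^{u,v}\|_\infty\lesssim e^{-c(|u|+|v|)}$. Splitting the integral into cells gives
\begin{equation}\label{eq:testing}
 \mathcal RT_{g\mu}\mathcal Sx=\sum_{u,v\in\Lambda}\tau_uM_{\theta^{u,v}}M_m\tau_{-v}x,\qquad x\in X,
\end{equation}
with absolute convergence in each coordinate. The term $(u,v)$ carries the coordinate $\omega+v$ to the coordinate $\omega+u$ through the cell $Q_\omega$.

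\medskip\noindent
\textit{Step 3: If $\phi_1=\phi_2$ and $T_\mu$ is bounded, then $M_m$ is bounded and $M_m\preceq T_\mu$.}
Put $d_\lambda:=\widetilde\mu(\lambda)=(\mathcal RT_\mu\mathcal Se_\lambda)_\lambda$. By \eqref{eq:K} and Lemma~\ref{lem:basic}(a),
\[
 m_\lambda\lesssim d_\lambda\lesssim(1+|\lambda|)^{2L}\|T_\mu\| .
\]
Thus \eqref{eq:testing} holds with $g=1$. It suffices to treat $r\le s$ in \eqref{eq:series}. Choose $N$ by Lemma~\ref{lem:absorb}; it does not depend on $\mu$. Let $P_1,\dots,P_{N^{2n}}$ be the coordinate projections onto the cosets of $N\Lambda$, and set
\[
 \Phi:=\sum_iP_i\mathcal RT_\mu\mathcal SP_i .
\]
This compression retains exactly the terms of \eqref{eq:testing} with $u-v\in N\Lambda$. Those with $u=v$ add up to $M_d$. All the others satisfy $|u|+|v|\ge N\delta$. Lemma~\ref{lem:absorb} shows that $M_m$ is bounded and equals $\sum A_k\Phi B_k$. Substituting the finite sum that defines $\Phi$ gives $M_m\preceq T_\mu$. \qed

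\subsection{Proof of Theorem~\ref{thm:ideals}}

It suffices to estimate $U$ in terms of $U'$ when $U\preceq U'$. Put $c_i:=\|A_i\|\|B_i\|$ in \eqref{eq:series}.

\smallskip\noindent
(a) By the Aoki--Rolewicz theorem, the component of $\mathcal I$ in which $U$ is to lie has an equivalent $r$-norm for some $r>0$. If $U'\in\mathcal I$, the series \eqref{eq:series} for this $r$ converges in $\mathcal I$, and $\|U\|_{\mathcal I}\lesssim\|U'\|_{\mathcal I}$.

Now take $r=s$. If $V$ is compact, then so is $\sum A_iVB_i$, and its distance from $U$ is at most $C_s^{1/s}\|U'-V\|$. This gives the essential-norm estimate.

\smallskip\noindent
(b) Arrange the $c_i$ in decreasing order, so that $c_i\lesssim i^{-1/r}$. Put $k_i:=\lceil k/(2i^2)\rceil$. Then $k_i\le k$ and $\sum_i(k_i-1)\le k-1$. Apply additivity to the partial sums and pass to the limit, using $\fa_k(U)^s\le\fa_k(V)^s+\|U-V\|^s$. We get
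\[
 \fa_k(U)^s\le\sum_ic_i^s\fa_{k_i}(U')^s\le\Big(k^{-\gamma}\max_{j\le k}j^\gamma\fa_j(U')\Big)^s\sum_ic_i^s(2i^2)^{\gamma s}.
\]
The last sum is bounded when $r$ is small. This proves the first assertion.

Call the two sequences $x$ and $y$, and suppose that $x_k\le Dx_{2k}$, with $D=2^\gamma>1$. If some $x_k$ is zero, then both sequences vanish. Otherwise, $j^\gamma x_j\le Dk^\gamma x_k$ for $j\le k$. The first assertion then gives $j^\gamma y_j\lesssim k^\gamma x_k$ for $j\le k$, and in particular $y_k\lesssim x_k$. With exponent $\gamma+1$, it gives
\[
 k^{\gamma+1}x_k\le C\max_{j\le k}j^{\gamma+1}y_j .
\]
The terms with $j\le2^{-i}k$ contribute at most $C'2^{-i}k^{\gamma+1}x_k$ to the right side. Fix $i$ with $C'2^{-i}<1$ and replace $k$ by $2^ik$. The maximum is then attained at some $j>k$, so $x_{2^ik}\le Cy_k$. Hence $x_k\le CD^iy_k$. \qed

\subsection{Proof of Theorem~\ref{thm:mixed}}

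By Lemma~\ref{lem:mixed}, we may take $X=X^{p_1,q_1}$ and $Y=X^{p_2,q_2}$. Up to diagonal isometries, $M_m:X\to Y$ is $M_y:\ell^{p_1,q_1}\to\ell^{p_2,q_2}$, where $y_\lambda=(1+|\lambda|)^{\nu_2-\nu_1}m_\lambda$. Combine Theorems~\ref{thm:main} and~\ref{thm:ideals}(a) with Proposition~\ref{prop:diag} and Lemma~\ref{lem:masses}. \qed

\subsection{Particular cases}

\subsubsection{The one-index scale.}
Consider $T_\mu:\F^p_\phi\to\F^q_\phi$, with $1\le p,q\le\infty$. It is nuclear exactly when $\widetilde\mu\in L^{\bar p}$, where $1/\bar p=1-(1/p-1/q)_+$, except that for $(p,q)=(1,\infty)$ the condition is $\widetilde\mu(z)\to0$. This closes the gap left in \cite{MLZ} for $p<q$.

Likewise, $T_\mu$ is $r$-summing exactly when $M_m:\ell^p\to\ell^q$ is. The latter problem is solved for all $p,q$ and $1\le r<\infty$ by Garling \cite{Ga} together with \cite{FHWZ}.

Finally, let $q<p$ and $1/t=1/q-1/p$, and let $m^*$ be the decreasing rearrangement of $m\in\ell^t$. The $k$th approximation number of $M_m$ is $(\sum_{j\ge k}(m_j^*)^t)^{1/t}$; see \cite{Pi}. Whenever this sequence satisfies the doubling condition in Theorem~\ref{thm:ideals}(b), it gives the exact order of the approximation numbers of $T_\mu$.

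\subsubsection{The little outer endpoint.}
The closure of the finite sequences in $X^{p,\infty}$ is admissible. By the estimates in Lemma~\ref{lem:mixed}, it corresponds to the little space defined by $M_p(fe^{-\phi},r)\to0$. Theorems~\ref{thm:main} and~\ref{thm:ideals} therefore also cover the mappings in \cite[Theorems 1.3 and 1.4]{DFT}.

\subsubsection{Sharpness.}
On $\F^2_\alpha$, let $\mu$ be Lebesgue measure on $Q_0$. Then $M_m$ has rank one, while $T_\mu$ has a strictly positive quadratic form and hence infinite rank. So the series in Theorem~\ref{thm:main} cannot always be finite. For the same reason, neither completeness in Theorem~\ref{thm:ideals}(a) nor doubling in Theorem~\ref{thm:ideals}(b) can be omitted.

\section{Unequal Gaussian parameters}\label{sec:unequal}

Put $a:=\alpha_1$ and $b:=\beta^2/\alpha_2$. The dilation $f\mapsto f(\beta\,\cdot/\alpha_2)$ is an isomorphism of $\F^{p_2,q_2}_{\alpha_2}$ onto $\F^{p_2,q_2}_b$, and
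\begin{equation}\label{eq:dilate}
 T^\beta_\mu f(\beta z/\alpha_2)=\int f(w)e^{bz\cdot\bar w-\frac{a+b}2|w|^2}\,d\mu_*(w).
\end{equation}
The right side is the operator \eqref{eq:twoweight} for the measure $\mu_*$ and the Gaussian weights with parameters $a$ and $b$. Note that $a=b$ exactly when $\beta^2=\alpha_1\alpha_2$. In this section $\Lambda=\mathbb Z^{2n}$, $X=X^{p_1,q_1}$ and $Y=X^{p_2,q_2}$.

\subsection{Proof of Theorem~\ref{thm:three}}

Part (b) follows from \eqref{eq:dilate} and Theorems~\ref{thm:main}--\ref{thm:mixed}.

For (a), put $m_\lambda:=\mu_*(Q_\lambda)$. By Proposition~\ref{prop:diag} and Lemma~\ref{lem:masses}, \eqref{eq:local} says that $M_m:X\to Y$ is bounded. Sufficiency is therefore Step 1 of Subsection~\ref{subsec:main}.

Conversely, suppose that $T_{g\mu_*}$ is bounded for all Borel $0\le g\le1$. By linearity it is bounded for all bounded Borel $g$. Dominated convergence shows that $g\mapsto T_{g\mu_*}$ has closed graph, so $\|T_{g\mu_*}\|\le C_\mu\sup|g|$.

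Let $g$ be the unimodular function that makes $g\kappa^1_\omega\overline{\kappa^2_\omega}$ positive on each $Q_\omega$. By \eqref{eq:K} and Lemma~\ref{lem:basic}(a),
\[
 m_\omega\lesssim d_\omega:=\int_{Q_\omega}|\kappa^1_\omega\kappa^2_\omega|e^{-\phi_1-\phi_2}d\mu_*
 =\big(\mathcal RT_{g\mathbf 1_{Q_\omega}\mu_*}\mathcal Se_\omega\big)_\omega\lesssim C_\mu(1+|\omega|)^{2L}.
\]
Choose $N$ by Lemma~\ref{lem:absorb}, and let $P_i$ be as in Step 3. Let $g_i$ equal $g$ on the cells centered in the $i$th coset of $N\Lambda$, and zero elsewhere. The bounded operator
\[
 \Phi:=\sum_iP_i\mathcal RT_{g_i\mu_*}\mathcal SP_i
\]
consists of the terms of \eqref{eq:testing}, for $g\mu_*$, in which both $u$ and $v$ belong to $N\Lambda$. The term $u=v=0$ is $M_d$, and all the others have $|u|+|v|\ge N$. By Lemma~\ref{lem:absorb}, $M_m$ is bounded. \qed

\subsection{Gaussian building blocks}

From now on $a\ne b$. Fix
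\[
 \rho:=a+b,\qquad \max\{\sqrt{ab},a/2\}<\sigma<\rho/2,\qquad H_0(w):=e^{-\sigma|w|^2}.
\]
For a density $H$, put
\[
 T[H]f(z):=\int f(w)e^{bz\cdot\bar w}H(w)\,dV(w),\qquad f\in F_a(X).
\]
This is \eqref{eq:dilate} for $d\mu=e^{\beta|w|^2}H\,dV$. Since $\sigma>a/2$, the integral converges absolutely whenever $|H|\lesssim H_0$. We use the reproducing formula
\begin{equation}\label{eq:repr}
 \Big(\frac t\pi\Big)^n\int f(w)e^{tz\cdot\bar w-t|w|^2}dV(w)=f(z),
\end{equation}
valid for entire $f=O(e^{t'|w|^2})$ with $t'<t$.

For $t>0$, define $\|f\|_{[t]}:=\sup_z|f(z)|e^{-t|z|^2/2}$ and the Weyl translations $W^t_uf(z):=f(z-u)e^{tz\cdot\bar u-t|u|^2/2}$. They satisfy
\begin{equation}\label{eq:weyl}
 |W^t_uf(z)|e^{-t|z|^2/2}=|f(z-u)|e^{-t|z-u|^2/2}.
\end{equation}
Put $Gf(z):=f(bz/\rho)$. For $u,v\in\C^n$, let
\begin{gather*}
 \Theta_{u,v}:=W^b_vGW^a_{-u},\qquad \xi:=\rho v-au,\qquad \zeta:=\rho u-bv,\\
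 \Gamma(u,v):=\tfrac a2|u|^2+\tfrac b2|v|^2-\rho\,u\cdot\bar v,\\
 H_{u,v}(w):=(\rho/\pi)^n\exp\big(-\rho|w|^2+w\cdot\bar\xi+\zeta\cdot\bar w+\Gamma(u,v)\big).
\end{gather*}

\begin{lemma}\label{lem:blocks}
\begin{enumerate}
\item $T[H_{u,v}]=\Theta_{u,v}$, and $\|\Theta_{u,v}\|_{F_a(X)\to F_b(Y)}\lesssim(1+|u|)^L(1+|v|)^L$.
\item There is $\eta>0$, depending only on $a,b,\sigma$, such that for $|u-v|\le\eta|u|$,
\[
 |H_{u,v}|\le(\rho/\pi)^ne^{-\eta|u|^2}H_0,\qquad
 \big\|T[\overline{H_{u,v}}]\big\|_{F_a(X)\to F_b(Y)}\lesssim e^{-\eta|u|^2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $z':=(bz+\zeta)/\rho=u+b(z-v)/\rho$. By \eqref{eq:repr},
\[
 T[H_{u,v}]f(z)=f(z')e^{z'\cdot\bar\xi+\Gamma(u,v)}
 =f(z')e^{-az'\cdot\bar u+\frac a2|u|^2+bz\cdot\bar v-\frac b2|v|^2}=\Theta_{u,v}f(z).
\]
Lemma~\ref{lem:basic}(c) and \eqref{eq:weyl} give $\|W^a_{-u}f\|_{[3a/2]}\lesssim(1+|u|)^L\|f\|$. Since $\rho^2\ge4ab$, we also have $\|Gf\|_{[b/2]}\le\|f\|_{[3a/2]}$. Hence
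\[
 |\Theta_{u,v}f(z)|e^{-b|z|^2/2}\lesssim(1+|u|)^Le^{-b|z-v|^2/4}\|f\|,
\]
and the norm estimate follows from Lemma~\ref{lem:basic}(a) and (b).

\smallskip\noindent
(b) Maximizing in $w$ gives $|H_{u,v}|\le(\rho/\pi)^ne^{E_1}H_0$, where
\[
 E_1:=\frac{|\xi+\zeta|^2}{4(\rho-\sigma)}+\re\Gamma(u,v).
\]
The linear map $(u,v)\mapsto(\xi,\zeta)$ is invertible. Expanding the right side below shows that
\[
 \re\Gamma(u,v)=-\frac{2\rho\re(\xi\cdot\bar\zeta)+b|\xi|^2+a|\zeta|^2}{2(\rho^2-ab)} .
\]
Let $(u',v')$ be the preimage of $(\zeta,\xi)$. Then $\overline{H_{u,v}}$ is a scalar multiple of $H_{u',v'}$, and the scalar has modulus $e^{E_2}$, where
\[
 E_2:=\re\Gamma(u,v)-\re\Gamma(u',v')=-\frac{(b-a)(|\xi|^2-|\zeta|^2)}{2(\rho^2-ab)} .
\]
When $u=v$ we have $\xi=bu$ and $\zeta=au$, so that
\[
 E_1=-\frac{\rho(\rho-2\sigma)}{4(\rho-\sigma)}|u|^2,\qquad
 E_2=-\frac{\rho(b-a)^2}{2(\rho^2-ab)}|u|^2 .
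\]
Both coefficients are negative, because $\sigma<\rho/2$ and $a\ne b$. Since $E_1$ and $E_2$ are real quadratic forms in $(u,v)$, both are at most $-2\eta|u|^2$ on $|u-v|\le\eta|u|$ if $\eta$ is small. On this set $|u'|+|v'|\lesssim|u|$. Part (a), applied to $(u',v')$, finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:universal}}

\noindent\textit{Step 1: The measures.}
Put $d\mu_0:=e^{\beta|w|^2}H_0\,dV$. By \eqref{eq:repr}, $T[H_0]f(z)=(\pi/\sigma)^nf(bz/\sigma)$. Since $\sigma^2>ab$,
\[
 |T[H_0]f(z)|e^{-b|z|^2/2}\lesssim e^{-c|z|^2}\|f\| .
\]
Montel's theorem and Lemma~\ref{lem:basic}(a) show that $T[H_0]:F_a(X)\to F_b(Y)$ is compact.

For an integer $t\ge1/\eta$, define
\[
 k_N:=t^2N^4,\qquad u_{N,j}:=(k_N+itNj,0,\dots,0),\qquad E_N:=\{u_{N,j}:1\le j\le N\},
\]
and put $E:=\bigcup_NE_N$. Then $E_N\subset\Lambda_{k_N}$, and $|u-v|\le tN^2\le\eta|u|$ for $u,v\in E_N$. Also,
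\begin{equation}\label{eq:sep}
 |u-u'|\ge\max\{N,N'\}\qquad\text{for distinct }u\in E_N,\ u'\in E_{N'} .
\end{equation}
Regard $\Xi$ as the matrix on $\Lambda$ whose block on $E_N\times E_N$ is $\Xi_N$ and whose other entries are zero. Put
\[
 H_\Xi:=H_0+2\re\sum_{u,v}\Xi_{v,u}H_{u,v},\qquad d\mu_\Xi:=e^{\beta|w|^2}H_\Xi\,dV .
\]
By Lemma~\ref{lem:blocks}(b),
\[
 2\sum_{u,v}|\Xi_{v,u}H_{u,v}|\le2(\rho/\pi)^n\sum_NN^22^Ne^{-\eta k_N^2}H_0\le\varepsilon H_0
\]
once $t$ is large. This choice is independent of $\Xi$ and of the exponents. Dominated convergence gives, pointwise,
\[
 T[H_\Xi]=T[H_0]+\sum_{u,v}\overline{\Xi_{v,u}}\,T[\overline{H_{u,v}}]+\Theta,\qquad
 \Theta:=\sum_{u,v}\Xi_{v,u}\Theta_{u,v}.
\]
The middle series converges in operator quasi-norm, again by Lemma~\ref{lem:blocks}(b). So $T^\beta_{\mu_\Xi}$ is bounded if and only if $\Theta:F_a(X)\to F_b(Y)$ is bounded.

\medskip\noindent
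\textit{Step 2: If $\Xi:X\to Y$ is bounded, then so is $\Theta$.}
For $l\in\mathbb N_0^n$, let $\pi_l:=z^l/\|z^l\|_{[3a/2]}$, and write Taylor series as $f=\sum_lc_l(f)\pi_l$. Cauchy's estimates on tori give $|c_l(f)|\le\|f\|_{[3a/2]}$. Scaling gives
\[
 \|G\pi_l\|_{[b/2]}=(3ab/\rho^2)^{|l|/2}\le(3/4)^{|l|/2}.
\]
Define
\[
 B_lf:=\big(c_l(W^a_{-u}f)\big)_{u\in\Lambda},\qquad A_lx:=\sum_{v\in\Lambda}x_vW_v^bG\pi_l .
\]
By \eqref{eq:weyl},
\[
 |(B_lf)_u|\lesssim\sum_\lambda e^{-|\lambda|}f^\sharp_{u+\lambda},\qquad
 |W^b_vG\pi_l(z)|e^{-b|z|^2/2}\le(3/4)^{|l|/2}e^{-b|z-v|^2/4}.
\]
Lemma~\ref{lem:basic} gives $\|B_l\|_{F_a(X)\to X}\lesssim1$ and $\|A_l\|_{Y\to F_b(Y)}\lesssim(3/4)^{|l|/2}$. The same pointwise bounds show that the sum over $l,u,v$ converges absolutely at each $z$, so $\Theta=\sum_lA_l\Xi B_l$. Hence $\Theta$ is bounded.

\medskip\noindent
\textit{Step 3: If $\Theta$ is bounded, then so is $\Xi$.}
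Here $\kappa^1_u=W^a_u1$. Use \eqref{eq:weyl} and the inequality $\frac{ab}\rho|w||z|\le\frac a4|w|^2+\frac b4|z|^2$. They give
\[
 |\Theta_{u',v'}\kappa^1_u(v)|e^{-b|v|^2/2}\le e^{-\frac a4|u-u'|^2-\frac b4|v-v'|^2},\qquad
 \Theta_{u,v}\kappa^1_u(v)e^{-b|v|^2/2}=1 .
\]
Let $P$ be the coordinate projection onto $E$. By these bounds and absolute convergence, $P\mathcal R\Theta\mathcal SP$ acts on all of $X$ by a matrix $\Xi+D$ supported in $E\times E$, where
\[
 |D_{v,u}|\le\sum_{(u',v')\ne(u,v)}|\Xi_{v',u'}|e^{-c(|u-u'|^2+|v-v'|^2)} .
\]
Let $u\in E_N$, $v\in E_M$ and $u',v'\in E_{N'}$, with $(u',v')\ne(u,v)$. By \eqref{eq:sep}, $|u-u'|^2+|v-v'|^2\ge\max\{N,M,N'\}^2$. Therefore
\[
 |D_{v,u}|\le\sum_{N'}(N')^22^{N'}e^{-\frac c3(N^2+M^2+(N')^2)}\lesssim e^{-\frac c3(N^2+M^2)} .
\]
By Lemma~\ref{lem:basic}(a), each matrix unit has quasi-norm $\lesssim(NM)^{4L}$ from $X$ to $Y$. The $s$-triangle inequality shows that $D:X\to Y$ is bounded. Hence so is $\Xi$.

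\medskip\noindent
\textit{Step 4: The criterion.}
Each $E_N$ lies in the single shell $\Lambda_{k_N}$, on which $1+|\lambda|\asymp N^4$. By Proposition~\ref{prop:diag}(a), $\Xi:X^{p_1,q_1}\to X^{p_2,q_2}$ is bounded if and only if
\[
 \big(N^{4(\nu_2-\nu_1)}\|\Xi_N\|_{\ell^{p_1}\to\ell^{p_2}}\big)_N\in\ell^{q_{12}} .
\]
Together with Steps 1--3, this proves the theorem. \qed

\end{document}
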